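\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\pc}{^{\wedge}_p}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tr}{tr}

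\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{Adams operations and the cyclotomic trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the trace maps from $K$-theory to Hochschild, negative cyclic
and topological cyclic homology commute with Adams operations for all
commutative rings, in every characteristic. The same holds for $\psi^\ell$ and
any symmetric monoidal stable $\infty$-category in which the prime $\ell$ is
invertible. For connective $E_\infty$-rings we obtain an action of
$\Z_p^\times$ on the $p$-completed cyclotomic trace, as conjectured by Blumberg
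and Mandell.
\end{abstract}

\maketitle

\section*{Introduction}

The Adams operations on $K$-theory come from exterior powers, while those on
Hochschild homology and its cyclic variants come from the self-coverings of the
circle. Answering a question of Loday and others, Corti\~nas, Haesemeyer and
Weibel \cite[0.1]{CHW} proved that the Chern character $ch:K_n(A)\to HN_n(A)$
intertwines the two when $A$ is a commutative $\Q$-algebra. The question makes
sense for every commutative ring. It also makes sense for the cyclotomic trace
$\tr:K\to TC$, through which $ch$ factors.

Our first theorem removes the hypothesis on $A$.

\begin{thm}\label{main-rings}
Let $A$ be any commutative ring, $k\ge1$ and $n\ge0$. The following maps
commute with $\psi^k$:
\begin{enumerate}
\item the Dennis traces $K_n(A)\to THH_n(A)\to HH_n(A)$;
\item $\tr:K_n(A)\to TC_n(A;\Z_p)$, for each prime $p\nmid k$;
\item $\tr:K_n(A)\to TC_n(A)$ and $ch:K_n(A)\to HN_n(A)$, if $k$ is invertible
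in $A$.
\end{enumerate}
\end{thm}

The conditions on $k$ in (2) and (3) serve only to define $\psi^k$ on the
target. All three parts follow from one integral identity, Theorem
\ref{thm:integral}, which holds for all $k$ and all quasi-compact,
quasi-separated schemes. We normalize $\psi^k$ so that it is $k^i$ on
$HN^{(i)}$. The operation called $\psi^k$ in \cite{CHW} is $k$ times ours,
which explains the factor $k$ in their formula.

The second theorem replaces rings by tensor categories, that is, by symmetric
monoidal stable $\infty$-categories. It applies to perfect complexes on
arbitrary stacks and to nonconnective $E_\infty$-rings. In this generality the
operations have to be constructed on both sides.

\begin{thm}\label{main-cats}
Let $\ell$ be a prime and $C$ a tensor category in which $\ell$ is invertible.
There are $E_\infty$-ring endomorphisms $\psi^\ell$ of $K(C)[1/\ell]$ and
$TC(C)$, and a homotopy of $E_\infty$-maps
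$\psi^\ell\circ\tr\simeq\tr\circ\,\psi^\ell$, all natural in $C$. For schemes
the operation on $K_*[1/\ell]$ is the classical one. For $E_\infty$-rings the
operation on $TC$ is induced by the $\ell$-fold covering of the circle.
\end{thm}

The hypothesis on $\ell$ cannot be dropped; see Example \ref{ex:sharp}.

\begin{ex}
Let $C$ be the derived category of finite-dimensional complex representations
of a finite group. Then $HH_0(C/\mathbb C)$ is the ring of class functions and
the trace is the character. In degree zero Theorem \ref{main-cats} gives
$\chi_{\psi^\ell V}(g)=\chi_V(g^\ell)$. Both sides are the trace of
$\sigma\circ g^{\otimes\ell}$ on $V^{\otimes\ell}$, where $\sigma$ is the cyclic
permutation. Our proof is modelled on this computation.
\end{ex}

In their study of $K(\bS)$, Blumberg and Mandell \cite{BM19} conjectured that
the Adams operations on $K$-theory extend to an action of the $p$-adic units,
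consistent with the operations on $TC$. The third theorem establishes this for
connective ring spectra. We make no claim about such an action in the
nonconnective case.

\begin{thm}\label{main-padic}
Let $p$ be a prime and $R$ a connective $E_\infty$-ring.
\begin{enumerate}
\item The group $\Z_p^\times$ acts on the $E_\infty$-rings $K^\cn(R)\pc$ and
$TC(R;\Z_p)$, and the cyclotomic trace is equivariant. All of this is homotopy
coherent and natural in $R$.
\item A positive integer $k$ prime to $p$ acts on $TC(R;\Z_p)$ as $\psi^k$. If
$R$ is discrete, then $k$ acts on $K^\cn(R)\pc$ as Quillen's $\psi^k$, in the
sense that the two agree on $K_0(R)$ and on every $BGL_N(R)^+$.
\item For each homotopy class $x$ of either spectrum, $\gamma\mapsto\gamma x$
is continuous for the $p$-adic topology.
\end{enumerate}
\end{thm}

The closest earlier results are the following. Kantorovitz \cite{Kan} proved
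\ref{main-rings}(1) for $HH$ with rational coefficients. Elmanto and Morrow
\cite[Cor.~B.19]{EM} proved an $E_\infty$ form of the theorem of \cite{CHW} for
smooth schemes over a $\Q$-algebra. Operations on $TC$ coming from the circle
were defined in \cite{ABG}, and for $p$-adic units in \cite[\S9.4]{BMS}, where
their effect on prismatic cohomology is computed. Bouis \cite[\S4.1]{Bouis}
has operations on $TC(X;\Z_p)$ for $\Z[1/k]$-schemes, but these are constructed
from the operations on $K$-theory. To our knowledge, the comparison between
$K$-theory and the circle operations on $TC(-;\Z_p)$ has not been made before.

We borrow several ideas. Describing $\psi^\ell$ by cyclic tensor powers goes
back to Atiyah \cite{Atiyah}; see \cite{BMTW} for perfect complexes. The
filtration of a tensor power in Lemma \ref{lem:localizing} is a simple case of
those used in \cite{BGMN} and \cite{HR}. Restricting to the Picard stack by
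means of the theorem of Annala and Iwasa \cite{AI}, as we do in section
\ref{sec:padicK}, is the strategy of \cite[App.~B]{EM}.

Our method for Theorem \ref{main-cats} is to factor both operations through the
multiplication $C^{\otimes\ell}\to C$. What precedes the multiplication makes
sense for every stable $\infty$-category, so it is controlled by the universal
property of $K$-theory. Sections \ref{sec:twisted} and \ref{sec:TC} construct
the factorization for $THH$, section \ref{sec:K} does so for $K$-theory, and
section \ref{sec:trace} compares the two. Theorem \ref{main-rings} is deduced
from a splitting principle in section \ref{sec:split}. Sections
\ref{sec:padicTC} and \ref{sec:padicK} prove Theorem \ref{main-padic}, except
for continuity, which is the subject of Appendix \ref{app:cont}. Neither
\cite{CHW} nor the theorem of Cathelineau on which it rests is used.

\medskip
\noindent{\bf Notation.}
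``Monoidal'' always means symmetric monoidal. We write $\Cat$ for the monoidal
$\infty$-category of small, stable, idempotent complete $\infty$-categories; a
{\it tensor category} is a commutative algebra in $\Cat$. A {\it Karoubi
sequence} is a cofiber sequence in $\Cat$ whose first map is fully faithful. A
functor on $\Cat$ is {\it localizing} if it takes Karoubi sequences to fiber
sequences, and {\it finitary} if it preserves filtered colimits. Such functors
are evaluated on ring spectra and schemes through $\Perf$. Schemes are
quasi-compact and quasi-separated.

We write $K$ for nonconnective $K$-theory, $K^\cn$ for its connective cover,
and $\bT$ for $\R/\Z$. The definition of $TC$ is that of \cite{NS}. The
theories $HH$ and $HN=HH^{h\bT}$ may be taken over any commutative ground ring,
and $ch$ is the composite $K\to TC\to THH^{h\bT}\to HN$.

\section{The twisted cyclic bar construction}\label{sec:twisted}

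Fix $k\ge1$. Let $\Cyc_k$ be the $\infty$-category of spectra $X$ with a
$\bT$-action and with maps $\varphi_p:X\to X^{tC_p}$, equivariant for
$\bT\cong\bT/C_p$, for the primes $p\nmid k$. By \cite[II.1.5, IV.2.1]{NS} it is
stable and presentably monoidal, and the forgetful functor to spectra is
conservative and preserves colimits. We put
\begin{equation}\label{eq:Gamma}
\Gamma X=\map(1,X)=\fib\Bigl(\varphi-\can:X^{h\bT}\to
\prod\nolimits_{p\nmid k}(X^{tC_p})^{h\bT}\Bigr).
\end{equation}
There is a forgetful map $TC(D)\to\Gamma\,THH(D)$. It is an equivalence if $k$
is invertible in $D$, because then $THH(D)^{tC_p}=0$ for $p\mid k$.

Let $k^*X$ be $X$ with the action restricted along $k:\bT\to\bT$. For
$p\nmid k$ this homomorphism induces an automorphism of $C_p$, so $k^*$
commutes with $(-)^{tC_p}$ and with geometric $C_p$-fixed points. Thus $k^*$ is
an exact monoidal endofunctor of $\Cyc_k$.

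Let $G$ be the group of affine bijections of $\Z/k$. It contains
$\sigma(i)=i-1$ and, for $p\nmid k$, $\tau_p(i)=pi$. We have
$\tau_p\sigma\tau_p^{-1}=\sigma^p$. Each $D\in\Cat$ gives two objects of
$\Fun(BG,\Cat)$: the tensor power $D^{\otimes k}$, with factors indexed by
$\Z/k$, and $D^\triv$, with trivial action.

We work with categories enriched in orthogonal spectra. Call such a category
{\it cofibrant} if its mapping spectra are cofibrant and its unit maps are
cofibrations. This class is closed under smash products, and there is a
functorial cofibrant replacement. Inverting the Morita equivalences gives the
monoidal $\infty$-category $\Cat$ \cite[Thm.~1.9]{BGT}. By rectification of
diagrams \cite[1.3.4.25]{HA}, doing the same for cofibrant spectral categories
with a strict $G$-action gives $\Fun(BG,\Cat)$.

The paracyclic category has objects $\frac1r\Z$ for $r\ge1$, and its morphisms
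are the nondecreasing maps that commute with $t\mapsto t+1$. Identifying $f$
with $f+k$ gives the category $\Lambda_k$. The realization of a
$\Lambda_k^{op}$-object $B$ has an action of $\R/k\Z$, which we identify with
$\bT$ by dividing by $k$. The subdivision $sd_pB$ has $r$th term $B_{pr}$ and
the same realization. The subgroup $C_p\subset\bT$ acts on it levelwise, by
translation through $k/p$ \cite[\S1]{BHM}.

\begin{defn}\label{def:B}
Let $E$ be a spectral category with a strict $G$-action. A {\it labelling} of
$\frac1r\Z$ is a function $x$ from $\frac1r\Z$ to the objects of $E$ such that
$x(t+1)=\sigma x(t)$. Put $E^x_t=E(x(t),x(t+\frac1r))$, and identify $E^x_t$
with $E^x_{t+1}$ by means of $\sigma$. Set
\[
B_r(E)=\bigvee_x\ \bigwedge_{t\in\frac1r\Z/\Z}E^x_t .
\]
A morphism $f:\frac1{s}\Z\to\frac1r\Z$ sends the summand of $x$ to that of
$x\circ f$. It composes the factors between $f(t)$ and $f(t+\frac1s)$, and
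inserts a unit if there are none. Since $\sigma^k=1$, this is a
$\Lambda_k^{op}$-object. We write $T(E)$ for its realization.
\end{defn}

For $k=1$ this is the cyclic bar construction $N(E)$. For ring spectra it is
the $C_k$-relative construction of \cite{ABG}. The reason for using $G$ rather
than $\langle\sigma\rangle$ is that the $\tau_p$ provide Frobenius maps.

\begin{lem}\label{lem:label}
Let $p\nmid k$ and let $y$ be a labelling of $\frac1r\Z$. Then
$x(t)=\tau_p^{-1}y(pt)$ is a $C_p$-fixed labelling of $\frac1{pr}\Z$. The group
$C_p$ acts freely on $\frac1{pr}\Z/\Z$, with quotient map $t\mapsto pt$ to
$\frac1r\Z/\Z$, and $\tau_p$ gives a $C_p$-isomorphism
\[
\bigwedge\nolimits_{t\in\frac1{pr}\Z/\Z}E^x_t\ \cong\
\bigwedge\nolimits_{t\in\frac1{pr}\Z/\Z}E^y_{pt},
\]
where $C_p$ acts on the right by permuting the factors.
\end{lem}

\begin{proof}
We have $x(t+1)=\tau_p^{-1}\sigma^py(pt)=\sigma x(t)$ and
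$x(t+k/p)=\tau_p^{-1}y(pt+k)=x(t)$. Since $p\nmid k$, the element $k/p$
generates $\frac1p\Z/\Z$. The isomorphisms $\tau_p:E^x_t\to E^y_{pt}$ carry
$\sigma:E^x_t\to E^x_{t+1}$ to $\sigma^p:E^y_{pt}\to E^y_{pt+p}$, and the
equality $E^x_t=E^x_{t+k/p}$ to $\sigma^k:E^y_{pt}\to E^y_{pt+k}$. Both of these
are among the identifications made in \ref{def:B}.
\end{proof}

Recall the natural monoidal diagonal $Y\to\Phi^{C_p}(Y^{\wedge p})$ of
\cite{HHR}; see also \cite{ABG,Mal}. Apply it to each factor $E^y_s$, and use
the lax monoidal structure of $\Phi^{C_p}$ and Lemma \ref{lem:label}. This gives
\[
\delta_p:B_r(E)\to\Phi^{C_p}B_{pr}(E).
\]
The choice of orbit representatives does not matter, since $C_p$ acts trivially
on $\Phi^{C_p}$. A morphism $f$ acts on $sd_pB$ through $t\mapsto f(pt)/p$. This
takes the labelling attached to $y$ to the one attached to $y\circ f$. As
$\tau_p$ is a functor, the resulting map of summands is the $p$th smash power of
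the map induced by $f$. Hence $\delta_p$ is a map of $\Lambda_k^{op}$-objects,
and it realizes to a map $T(E)\to\Phi^{C_p}T(E)$ that is equivariant for
$\bT\cong\bT/C_p$. For $k=1$ this is the cyclotomic structure on $THH$ of
\cite{ABG,Mal}, which agrees with the other standard ones \cite{DMPSW},
\cite[III.6]{NS}.

\begin{prop}\label{prop:T}
This construction defines a monoidal functor $T:\Fun(BG,\Cat)\to\Cyc_k$ with
the following properties.
\begin{enumerate}
\item There are monoidal natural equivalences $T(D^{\otimes k})\simeq THH(D)$
and $T(D^\triv)\simeq k^*THH(D)$.
\item If $S$ is a finite $G$-set on which $\sigma$ has no fixed point, then
$T(\bigoplus_SD)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
A labelling in $E\wedge E'$ is a pair of labellings, so
$B_r(E\wedge E')=B_r(E)\wedge B_r(E')$. Thus $T$ is monoidal, and the $\delta_p$
are monoidal because the diagonal is.

Let $E$ be cofibrant. As in the untwisted case \cite[\S4]{Mal}, the latching
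maps of $sd_pB(E)$ are obtained from the cofibrations $\bS\to E(a,a)$ and
$*\to E(a,b)$ by norms, smash and pushout products, induction and wedges. Hence
$T(E)$ is cofibrant as a $C_p$-spectrum. On such spectra $\wedge$ and
$\Phi^{C_p}$ compute their derived functors. Composing $\delta_p$ with the lax
monoidal map $\Phi^{C_p}X\to X^{tC_p}$ therefore gives a monoidal functor to
$\Cyc_k$. The underlying spectrum of $T(E)$ is $THH$ of $E$ with coefficients in
the bimodule $E(-,\sigma-)$. It is invariant under equivariant Morita
equivalences \cite[\S5]{BM12}, so $T$ descends to $\Fun(BG,\Cat)$.

For the trivial action, $B(D^\triv)$ is the restriction of $N(D)$ along
$\Lambda_k\to\Lambda_1$, with the same maps $\delta_p$. The group $\R/k\Z$ acts
through $\R/\Z$, so the realization is $k^*THH(D)$.

An object of $D^{\wedge k}$ is a function $a$ on $\Z/k$, and
$(\sigma a)(i)=a(i+1)$. So the labellings in $D^{\wedge k}$ are the functions
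$x(t)(i)=z_x(t+i)$, where $z_x$ is an arbitrary function from
$\frac1r\Z/k\Z$ to the objects of $D$. This identifies $B(D^{\wedge k})$ with
$sd_kN(D)$. If $x(t)=\tau_p^{-1}y(pt)$, then $x(t)(i)=y(pt)(pi)$, which says
that $z_x(s)=z_y(ps)$. The same formula describes the effect on smash factors.
Hence $\delta_p$ is the $k$-fold subdivision of the map $\delta_p$ of $N(D)$.
Both identifications are monoidal, and (1) follows.

For (2), use as a model the disjoint union of copies of $D$, with mapping
spectra $*$ between different copies. In any labelling $x(0)$ and $x(1)$ lie in
different copies, so some factor $E^x_t$ is $*$.
\end{proof}

\section{Adams operations on cyclic homology}\label{sec:TC}

If $C$ is a tensor category, its multiplication $m:C^{\otimes k}\to C^\triv$ is
a map of commutative algebras in $\Fun(BG,\Cat)$.

\begin{defn}\label{def:Psi}
Let $\Psi^k:THH(C)\to k^*THH(C)$ be the map $T(m)$ in $\CAlg(\Cyc_k)$. Let
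$\varepsilon_k:\Gamma X\to\Gamma(k^*X)$ and
$\varepsilon_k:X^{h\bT}\to(k^*X)^{h\bT}$ be the maps induced by the functor
$k^*$. Whenever $\varepsilon_k$ is an equivalence, we set
$\psi^k=\varepsilon_k^{-1}\Psi^k$. On the underlying spectrum $THH(C)$ we set
$\psi^k=\Psi^k$.
\end{defn}

If $k$ is invertible on $X$, then $X\to X^{BC_k}$ is an equivalence, and hence
so is $X^{h\bT}\to(k^*X)^{h\bT}$. By \eqref{eq:Gamma} the same holds for
$\Gamma$. Thus $\psi^k$ is defined on $TC(C)$ if $k$ is invertible in $C$, and
on $TC(C;\Z_p)$ if $p\nmid k$.

To identify $\Psi^k$ for ring spectra we use a universal property. For
$X\in\CAlg(\Cyc_k)$, consider the $E_\infty$-maps
\[
f_p:X\longrightarrow(X^{\otimes C_p})^{tC_p}\longrightarrow X^{tC_p}.
\]
The first arrow is the Tate diagonal, and the second comes from the
$C_p$-equivariant extension $X^{\otimes C_p}\to X$ of the identity. Let $Q(X)$
be the equalizer of $(\varphi_p)$ and $(f_p):X\to\prod_{p\nmid k}X^{tC_p}$ in
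$E_\infty$-rings. The Tate diagonal is the unique lax monoidal transformation
with its source and target \cite[III.3.1]{NS}. Hence $f_p$ is coherently
invariant under automorphisms of $C_p$, and $Q(k^*X)\simeq Q(X)$.

For an $E_\infty$-ring $R$, the ring $THH(R)=R\otimes\bT$ is the free
$E_\infty$-ring with $\bT$-action on $R$, and $\varphi_p$ is the equivariant
extension of $f_p|R$ \cite[IV.2.2, IV.2.3]{NS}. Mapping spaces in
$\CAlg(\Cyc_k)$ are equalizers of spaces of equivariant maps, so
\begin{equation}\label{eq:adj}
\Map_{\CAlg(\Cyc_k)}(THH(R),X)\simeq\Map_{E_\infty}(R,Q(X)).
\end{equation}
A formula of this kind also appears in \cite{BMY}.

\begin{prop}\label{prop:rings}
For an $E_\infty$-ring $R$, the map $\Psi^k$ corresponds under \eqref{eq:adj}
to the unit $R\to Q(THH(R))\simeq Q(k^*THH(R))$. In particular, as an
equivariant $E_\infty$-map it is induced by $k:\bT\to\bT$.
\end{prop}

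\begin{proof}
Let $E$ have one object. The $0$-simplices of $B(E)$ are $B_1(E)=E$. Those of
$sd_pB(E)$ are $B_p(E)\cong E^{\wedge C_p}$, by \ref{lem:label}. Their
inclusions give a square which is natural and monoidal in $E$:
\[
\begin{CD}
E @>>> (E^{\wedge C_p})^{tC_p}\\
@VVV @VVV\\
T(E) @>{\varphi_p}>> T(E)^{tC_p}.
\end{CD}
\]
The top map is the Tate diagonal, by uniqueness. For $k=1$, applied to a
commutative algebra, this square is the unit of \eqref{eq:adj}. For
$E=D^\triv$ it is the square for $k=1$, restricted along $k:\bT\to\bT$. For
$E=D^{\wedge k}$, precompose with the inclusion $j:D\to D^{\wedge k}$ of the
factor indexed by $0$. The maps $j$ and $j^{\wedge p}$ are iterated degeneracies
of $N(D)$ and $sd_pN(D)$, so we again get the square for $k=1$. Since
$m\circ j$ is the identity of $R$, naturality in $E$ shows that $T(m)$ carries
the unit to the unit.
\end{proof}

It follows that $THH(A)\to HH(A)$ intertwines $\Psi^k$ with the map
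$HH(A)\to k^*HH(A)$ induced by the $k$-fold covering, which we also call
$\Psi^k$. By \cite{McC} the latter gives Loday's operation
$(-1)^{k-1}\lambda^k$. For a strictly commutative model of $R$, the map
$B(m):sd_kN(R)\to N(R)$ is exactly the one used to define $\psi^k$ in
\cite{McC} and \cite{ABG}.

\begin{lem}\label{lem:line}
Let $V$ be an object of a tensor category $C$. Suppose that
$V^{\otimes k}\in C^{BG}$ is equivalent to an object $V'$ with trivial action.
Then $\Psi^k\tr[V]=\varepsilon_k\tr[V']$ in $\pi_0\Gamma(k^*THH(C))$.
\end{lem}

\begin{proof}
Regard $V$ as a functor $v:\Perf(\bS)\to C$. By naturality $\tr[V]$ is the map
$THH(v):1\to THH(C)$, which is $T(v^{\otimes k})$ by \ref{prop:T}(1). So
$\Psi^k\tr[V]=T(m\circ v^{\otimes k})$. The equivariant functor
$m\circ v^{\otimes k}:\Perf(\bS)^\triv\to C^\triv$ classifies $V^{\otimes k}$.
By hypothesis it is $(v')^\triv$, where $v'$ classifies $V'$, and
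$T((v')^\triv)=k^*THH(v')=\varepsilon_k\tr[V']$.
\end{proof}

The hypothesis holds for a line bundle $L$ on an algebraic stack, because line
bundles form a $1$-groupoid and the symmetry of $L\otimes L$ is the identity.

\section{Adams operations on $K$-theory}\label{sec:K}

We use the multiplicative Yoneda lemma \cite[\S6]{Nik}. On a monoidal
$\infty$-category, $\Map(1,-)$ is the initial lax monoidal functor to spaces.
In the stable case, $\map(1,-)$ is the initial exact lax monoidal functor to
spectra.

\begin{lem}\label{lem:unique}
Let $\mathcal V$ be stable and presentably monoidal, and let
$F:\Cat\to\mathcal V$ be lax monoidal, finitary and localizing. Then the space
of lax monoidal transformations $K\to\map(1,F(-))$ is contractible.
\end{lem}

\begin{proof}
By adjunction this is the space of lax monoidal transformations
$K\otimes1_{\mathcal V}\to F$. By \cite[Thm.~1.8]{BGT}, lax monoidal finitary
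localizing functors are the same as lax monoidal colimit-preserving functors on
localizing motives, and $K$ corresponds to $\map(1,-)$. Let $\tilde F$
correspond to $F$. Using the adjunction again, we get the space of lax monoidal
transformations $\map(1,-)\to\map(1,\tilde F(-))$. It is contractible by the
multiplicative Yoneda lemma.
\end{proof}

For $F=THH$ the unique transformation is the cyclotomic trace; see \cite{BGT}.

In this section and the next, $k=\ell$ is prime. Let $H=\F_\ell^\times$, which
is both the stabilizer of $0$ in $G$ and the quotient $G/\langle\sigma\rangle$.
Put $\bS'=\bS[1/\ell]$, and let $\Cat'\subset\Cat$ consist of the categories in
which $\ell$ is invertible. Consider the objects $\bS'[H]$ and
$W=\fib(\bS'[G/H]\to\bS')$ of $\Perf(\bS')^{BG}$, and set
\[
\theta=[\bS'[H]]-[W]\ \in\ K_0(\Perf(\bS')^{BG}).
\]
As an $H$-set, $G/H=\{0\}\sqcup H$. So $W|_H\simeq\bS'[H]$, and
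{\it $\theta$ restricts to zero on $H$.}

The actions on these two objects give an equivalence of ring spectra
\begin{equation}\label{eq:wedd}
\bS'[G]\simeq\bS'[H]\times\End(W).
\end{equation}
Indeed, both sides are finite free $\bS'$-modules, so it is enough to look at
$\pi_0$. Put $\mathcal O=\Z[1/\ell,\zeta_\ell]$. Then $\pi_0W\cong\mathcal O$,
and $\Z[1/\ell][G]$ is the product of $\Z[1/\ell][H]$ and the skew group ring
$\mathcal O\rtimes H$. The latter is $\End_{\Z[1/\ell]}(\mathcal O)$, because
$\mathcal O$ is Galois over $\Z[1/\ell]$ with group $H$. In particular
$\bS'[G]\simeq\bS'[H]\oplus W^{\ell-1}$ as a module.

\begin{defn}
For $E\in\Fun(BG,\Cat')$ put $\Theta(E)=K(E^{hG})[\theta^{-1}]$.
\end{defn}

The functor $K((-)^{hG})$ is lax monoidal, so it takes values in modules over
$K(\Perf(\bS')^{BG})$. Hence $\Theta$ is well defined and lax monoidal.

\begin{lem}\label{lem:triv}
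For $D\in\Cat'$, the functor $i:D\to D^{BG}$ that gives an object the trivial
action induces an equivalence $K(D)[1/\ell]\simeq\Theta(D^\triv)$.
\end{lem}

\begin{proof}
By \eqref{eq:wedd}, $(M,Y)\mapsto M\oplus(W\otimes Y)$ is an equivalence
$D^{BH}\times D\simeq D^{BG}$. Write $|M|\in D$ for the underlying object of
$M$. Define $\chi:K_n(D^{BG})\to K_n(D)$ to be induced by $|-|$ on the first
factor and to be $-1$ on the second. We claim that
\[
\theta x=\theta\cdot i\chi(x)\qquad\text{for all }x\in K_n(D^{BG}).
\]

On the first factor, $\bS'[H]\otimes M\simeq\bS'[H]\otimes|M|$ naturally in $M$.
Since $W|_H\simeq\bS'[H]$, an object $Z$ of the second factor is naturally
equivalent to $W\otimes Z^{hH}$. The object $W\otimes M$ lies in the second
factor and $(W\otimes M)^{hH}\simeq|M|$, so $W\otimes M\simeq W\otimes|M|$
naturally. This proves the claim on the first factor. On the second it follows
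from $\theta[W]=-\theta$. That relation holds because
$\theta(1+[W])=\theta\,[\bS'[G/H]]$ is induced from $\theta|_H=0$.

We also have $\chi i=1$ and $\chi(\theta\cdot iy)=(\ell-1)y+y=\ell y$. By the
claim, $\chi(\theta x)=\ell\chi(x)$ and $\theta^2x=\ell\theta x$. Thus
$\theta=\ell$ on $K_n(D^{BG})[\theta^{-1}]$, and $i$ and $\chi$ induce inverse
isomorphisms between this group and $K_n(D)[1/\ell]$.
\end{proof}

\begin{lem}\label{lem:localizing}
The functor $D\mapsto\Theta(D[1/\ell]^{\otimes\ell})$ on $\Cat$ is finitary and
localizing.
\end{lem}

\begin{proof}
The colimit $E_{hG}$ embeds in $E^{hG}$ as the thick subcategory generated by
the induced objects \cite[\S2]{CMNN}. So $(-)_{hG}$ preserves colimits and fully
faithful functors, and hence Karoubi sequences. Since $\bS'[H]$ and $W$ are
retracts of $\bS'[G]$, tensoring with either of them maps $E^{hG}$ into
$E_{hG}$. Thus $\theta$ kills the $K$-theory of the quotient, and
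$\Theta(E)\simeq K(E_{hG})[\theta^{-1}]$. It follows that $\Theta$ preserves
filtered colimits and takes equivariant Karoubi sequences to fiber sequences.
As $D\mapsto D[1/\ell]^{\otimes\ell}$ preserves filtered colimits, our functor
is finitary.

Let $D'\to D\to D''$ be a Karoubi sequence; we may assume that it lies in
$\Cat'$. For $J\subseteq\F_\ell$, let $D_J\subseteq D^{\otimes\ell}$ be the thick
subcategory generated by the pure tensors $\bigotimes y_i$ with $y_i\in D'$ for
$i\notin J$. Let $F_j$ be generated by the $D_J$ with $|J|=j$. This is a
$G$-stable filtration running from $F_0\simeq D'^{\otimes\ell}$ to
$F_\ell=D^{\otimes\ell}$.

Let $L$ be the localization of $\Ind(D)$ that kills $\Ind(D')$. For a pure
tensor $y$ generating $D_J$, with $|J|=j\ge1$, put
\[
L_Jy=\bigotimes\nolimits_{i\in J}Ly_i\otimes\bigotimes\nolimits_{i\notin J}y_i.
\]
The fiber of $y\to L_Jy$ lies in $\Ind(F_{j-1})$. Mapping spectra from compact
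pure tensors to pure tensors are computed factor by factor. Hence $L_Jy$ is
right orthogonal to $D_{J'}$ whenever $J\not\subseteq J'$, and in particular to
$F_{j-1}$. So maps into $y$ in $F_j/F_{j-1}$ are the same as maps into $L_Jy$.

For $j=\ell$ this shows that $F_\ell/F_{\ell-1}\simeq D''^{\otimes\ell}$. For
$0<j<\ell$ it shows that $F_j/F_{j-1}$ is a direct sum of categories $E_J$,
indexed by the subsets of size $j$ and permuted accordingly by $G$. Then
$(F_j/F_{j-1})^{hG}$ is a sum of categories $E_J^{hG_J}$, on which $\theta$ acts
through its restriction to the stabilizer $G_J$. This group fixes the
barycenter $\frac1j\sum_{i\in J}i$, so it is conjugate to a subgroup of $H$.
Therefore $\Theta(F_j/F_{j-1})=0$. We conclude that
$\Theta(D'^{\otimes\ell})\simeq\Theta(F_{\ell-1})$ is the fiber of
$\Theta(D^{\otimes\ell})\to\Theta(D''^{\otimes\ell})$.
\end{proof}

By Lemmas \ref{lem:unique} and \ref{lem:localizing} there is a unique lax
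monoidal transformation $u:K(D)\to\Theta(D[1/\ell]^{\otimes\ell})$. Naturality
for functors $\Perf(\bS)\to D$ gives $u[V]=[V^{\otimes\ell}]$.

\begin{defn}\label{def:psiK}
Let $C$ be a tensor category in which $\ell$ is invertible. The
$E_\infty$-endomorphism $\psi^\ell$ of $K(C)[1/\ell]$ is the extension of
\[
K(C)\xrightarrow{\ u\ }\Theta(C^{\otimes\ell})\xrightarrow{\ m\ }
\Theta(C^\triv)\xrightarrow{\ i^{-1}\ }K(C)[1/\ell].
\]
\end{defn}

Thus $\psi^\ell[V]=\chi[V^{\otimes\ell}]$, and $\psi^\ell[L]=[L^{\otimes\ell}]$
for a line bundle $L$.

\section{The trace for tensor categories}\label{sec:trace}

For $E\in\Fun(BG,\Cat')$, the counit $(E^{hG})^\triv\to E$ gives a lax monoidal
transformation
\[
t:K(E^{hG})\xrightarrow{\ \varepsilon_\ell\tr\ }\Gamma(\ell^*THH(E^{hG}))
\simeq\Gamma T((E^{hG})^\triv)\longrightarrow\Gamma T(E).
\]

\begin{lem}\label{lem:t}
We have $t(\theta)=\ell$. Hence $t$ extends to a lax monoidal transformation
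$\Theta\to\Gamma T$.
\end{lem}

\begin{proof}
Let $S$ be $G$ or $G/H$. The class $[\bS'[S]]$ is in the image of the map
induced by the equivariant sum functor
$\bigoplus_S\Perf(\bS')\to\Perf(\bS')^\triv$. Since $\sigma$ has no fixed point
on $S$, Proposition \ref{prop:T}(2) and naturality give $t[\bS'[S]]=0$. Now
$[\bS'[G/H]]=1+[W]$ gives $t[W]=-1$. Then
$[\bS'[G]]=[\bS'[H]]+(\ell-1)[W]$ gives $t[\bS'[H]]=\ell-1$. So
$t(\theta)=\ell$, which is invertible on every $\Gamma T(E)$.
\end{proof}

\begin{thm}\label{thm:cats}
Let $C$ be a tensor category in which $\ell$ is invertible. The
$E_\infty$-maps $\psi^\ell\circ\tr$ and $\tr\circ\,\psi^\ell$ from
$K(C)[1/\ell]$ to $TC(C)$ are homotopic, naturally in $C$.
\end{thm}

\begin{proof}
Consider the following diagram of $E_\infty$-rings.
\[
\begin{CD}
K(C) @>{u}>> \Theta(C^{\otimes\ell}) @>{m}>> \Theta(C^\triv)
 @<{i}<{\simeq}< K(C)[1/\ell]\\
@VV{\tr}V @VV{t}V @VV{t}V @VV{\tr}V\\
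TC(C) @>{\simeq}>> \Gamma T(C^{\otimes\ell}) @>{m}>> \Gamma T(C^\triv)
 @<{\varepsilon_\ell}<{\simeq}< TC(C)
\end{CD}
\]
The rows are the two operations $\psi^\ell$. Both composites in the left square
are values at $C$ of lax monoidal transformations
$K(D)\to\Gamma\,THH(D[1/\ell])$ defined on all of $\Cat$. They agree by Lemma
\ref{lem:unique}, applied with $\mathcal V=\Cyc_\ell$. The middle square
commutes by naturality of $t$. The right square commutes because
$C^\triv\xrightarrow{i}(C^{BG})^\triv\to C^\triv$ is the identity, by the
triangle identity of the adjunction.
\end{proof}

\begin{ex}\label{ex:sharp}
Let $C=\bigoplus_n\Perf(\Z_{(\ell)}[\Sigma_n])$ be the free $\Z_{(\ell)}$-linear
tensor category on an object $V$. Then $THH_0(C)$ is the free
$\Z_{(\ell)}$-module on the conjugacy classes of the groups $\Sigma_n$. As in
\ref{lem:line}, $\Psi^\ell\tr[V]$ is $T$ of the equivariant functor classifying
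$V^{\otimes\ell}$. A strict model of this functor has as its source the
contractible groupoid with object set $G$. Evaluating on the $0$-simplex
$1\to\sigma$ shows that $\Psi^\ell\tr[V]\in THH_0(C)$ is the class of an
$\ell$-cycle in $\Sigma_\ell$.

The character of a projective $\Z_{(\ell)}[\Sigma_\ell]$-module vanishes on
$\ell$-cycles, and hence so does its Hattori--Stallings rank. So no nonzero
multiple of $\Psi^\ell\tr[V]$ comes from $K_0(C)$. There is thus no operation on
$K_0(C)$, or even on $K_0(C)\otimes\Q$, that is compatible with the trace.
\end{ex}

\section{The splitting principle}\label{sec:split}

For a functor $F$ from rings to spectra and an algebraic stack $\mathfrak X$ of
finite type over $\Z$, write $F(\mathfrak X)$ for the limit of the $F(A)$ over
all $\Spec A\to\mathfrak X$ with $A$ finitely generated. A vector bundle on
$\mathfrak X$ has a class in $\pi_0K^\cn(\mathfrak X)$, additive in exact
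sequences. Let $V$ be the universal bundle on $BGL_N$, and let $\psi^k[V]$ be
the $k$th Newton polynomial in its exterior powers. We write $L$ for $V$ when
$N=1$.

We recall the classical operations \cite{Kratzer,Soule,GS}. For $N\ge3$ let
$P_N$ be the Zariski sheaf of spaces associated with $A\mapsto BGL_N(A)^+$. If
$F$ is a Zariski sheaf, a class in $\pi_0F(BGL_N)$ is the same as a homotopy
class of maps $P_N\to\Omega^\infty F$, because the plus construction is acyclic.
The classes $[V]-N$ identify $\varinjlim P_N$ with the rank zero part of
$\Omega^\infty K$. So if $X$ is of finite type over $\Z$ and $n\ge0$, every
$x\in K_n(X)$ of rank zero is $([V]-N)_*y$ for some $N$ and some
$y\in\pi_nP_N(X)$. Then
\begin{equation}\label{eq:classical}
\psi^kx=(\psi^k[V]-N)_*y .
\end{equation}
On $H^0(X,\Z)$ the operation is the identity. For an arbitrary scheme, $K_n$ is
a filtered colimit of such groups \cite[C.9, 7.2]{TT}.

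A localizing functor $F$ is a Zariski sheaf on schemes. So a transformation
$K^\cn\to F$ of functors on rings induces, by sheafification, maps
$K_n(X)\to\pi_nF(X)$ for $n\ge0$.

\begin{lem}\label{lem:split}
Let $F$ be a localizing functor to spectra, and let $a,b:K^\cn\to F$ be natural
transformations of functors on commutative rings. Suppose that
$a[L]=b[L^{\otimes k}]$ in $\pi_0F(B\Gm)$. Then $a[V]=b(\psi^k[V])$ in
$\pi_0F(BGL_N)$. Moreover $a(x)=b(\psi^kx)$ for all schemes $X$ and all
$x\in K_n(X)$, $n\ge0$.
\end{lem}

\begin{proof}
The semiorthogonal decomposition of a projective bundle shows that pullback to
it is split injective on $F$, naturally in the base. The splitting passes to
limits. Hence $\pi_0F(BGL_N)$ injects into $\pi_0F$ of the flag bundle of $V$.
There $[V]=\sum[L_i]$ and $\psi^k[V]=\sum[L_i^{\otimes k}]$ for line bundles
$L_i$, and the first assertion follows by additivity. Restricting $L$ to
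$\Spec\Z$ gives $a(1)=b(1)$. The second assertion now follows from
\eqref{eq:classical} when $X$ is of finite type, and by naturality in general.
\end{proof}

\begin{thm}\label{thm:integral}
Let $X$ be any quasi-compact, quasi-separated scheme, $k\ge1$ and $n\ge0$. For
every $x\in K_n(X)$,
\[
\Psi^k\tr(x)=\varepsilon_k\tr(\psi^kx)\qquad\text{in }\pi_n\Gamma(k^*THH(X)).
\]
In particular $\Psi^kch(x)=\varepsilon_k\,ch(\psi^kx)$ in
$\pi_n(k^*HH(X))^{h\bT}$.
\end{thm}

\begin{proof}
Take $F=\Gamma(k^*THH(-))$, $a=\Psi^k\tr$ and $b=\varepsilon_k\tr$. These
transformations are defined on all tensor categories. By Lemma \ref{lem:line},
$a[L]=b[L^{\otimes k}]$ holds in $\pi_0F(\Perf(B\Gm))$, and hence in
$\pi_0F(B\Gm)$. Now apply Lemma \ref{lem:split}. The statement for $ch$ follows
from Proposition \ref{prop:rings}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-rings}]
Take $X=\Spec A$ in Theorem \ref{thm:integral}. Passing to the underlying
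spectrum gives (1). In the situation of (3), and after $p$-completion in the
situation of (2), $\varepsilon_k$ is invertible and
$\psi^k=\varepsilon_k^{-1}\Psi^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-cats}]
In view of Theorem \ref{thm:cats} and Proposition \ref{prop:rings}, it remains
to identify the operation of \ref{def:psiK} on $K_n(X)[1/\ell]$ for a
$\Z[1/\ell]$-scheme $X$. For $n\ge0$, apply Lemma \ref{lem:split} to
$F(D)=K(D[1/\ell])[1/\ell]$, with $b$ the canonical map and
$a=\psi^\ell\circ b$. For $n<0$ the classical operation is determined by the
rule $\psi^\ell\{x,s\}=\ell\{\psi^\ell x,s\}$ in $K_{n+1}(X\times\Gm)[1/\ell]$,
where $s$ is the coordinate on $\Gm$. Ours obeys the same rule, because it is
multiplicative and multiplies $s\in K_1$ by $\ell$.
\end{proof}

\section{$p$-adic operations on cyclic homology}\label{sec:padicTC}

Fix a prime $p$, and put $U=\Z_p^\times$, regarded as a discrete group. We write
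$\bS_p[Y]$ for the $p$-completion of $\Sigma^\infty_+Y$. Let $\cX$ be the
monoidal $\infty$-category of connective $p$-complete spectra with a
$\bT$-action and a map $\varphi_p$. Let $\cY$ be the cartesian monoidal
$\infty$-category of $H\F_p$-local spaces $Y$ with a $\bT$-action and an
equivariant map $Y\to Y^{hC_p}$.

The map $\bT\to\bT_p=B\Z_p$ is an $\F_p$-homology equivalence. So on
$p$-complete spectra, and on $H\F_p$-local spaces, $\bT$-actions are the same as
$\bT_p$-actions. The group $U$ acts on the pointed space $B\bT_p$ and commutes
with $p:B\bT_p\to B\bT_p$, whose fiber is $BC_p$. The functors $(-)^{hC_p}$ and
$(-)^{tC_p}$ are formed fiberwise along this map. Hence $U$ acts on $\cX$ and
$\cY$ by monoidal functors $\gamma^*$, and the monoidal functor
$\bS_p[-]:\cY\to\cX$ is equivariant.

Define $Q$ on $\CAlg(\cX)$ as in section \ref{sec:TC}, using the single prime
$p$. It is $U$-invariant, by uniqueness of the Tate diagonal. By
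\eqref{eq:adj}, $THH(-)\pc$ is left adjoint to $\tau_{\ge0}Q$ on connective
$E_\infty$-rings. The left adjoint of an equivariant functor is equivariant, so
$THH(-)\pc$ lifts to $\CAlg(\cX)^{hU}$. In particular there are coherent
equivalences $\Psi^\gamma:THH(R)\pc\to\gamma^*THH(R)\pc$.

\begin{defn}\label{def:UTC}
We let $U$ act on $TC(R;\Z_p)=\map(1,THH(R)\pc)$ through this fixed point
structure. Thus $\gamma$ acts as $\varepsilon_\gamma^{-1}\Psi^\gamma$, where
$\varepsilon_\gamma$ is induced by $\gamma^*$.
\end{defn}

This is the action by automorphisms of $\bT_p$ considered in \cite[\S9.4]{BMS}.
By Proposition \ref{prop:rings}, a positive integer $k\in U$ acts as $\psi^k$.

The same discussion applies to spaces. Define $Q'$ on $\CAlg(\cY)$ like $Q$,
with the diagonal $Y\to(Y^{\times C_p})^{hC_p}$ in place of the Tate diagonal.
Its left adjoint sends an $E_\infty$-monoid $M$ to the $H\F_p$-localization
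$Z(M)$ of its cyclic bar construction $M\otimes\bT$. So $Z$ lifts to
$\CAlg(\cY)^{hU}$, and $\Psi^\gamma$ is induced by $\gamma:\bT_p\to\bT_p$.

\begin{lem}\label{lem:monoid}
The standard equivalence $THH(\bS[M])\pc\simeq\bS_p[Z(M)]$ of
\cite[IV.3.1]{NS} is an equivalence in $\CAlg(\cX)^{hU}$, natural in $M$.
\end{lem}

\begin{proof}
The Tate diagonal of $\Sigma^\infty_+Y$ and the map induced by the diagonal of
$Y$ are both lax monoidal transformations out of $\Sigma^\infty_+$. By the
multiplicative Yoneda lemma there is a unique homotopy between them, which is
therefore invariant under automorphisms of $C_p$. It gives a $U$-invariant
transformation $\bS[Q'(Y)]\to Q(\bS_p[Y])$. The induced transformation of left
adjoints is equivariant, and it is the standard equivalence.
\end{proof}

For an abelian group $M$, the map
$BM\to(BM)\pc=\Omega^\infty(\Sigma HM)\pc$ is an $\F_p$-homology equivalence.
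The group $U$ acts on the target by scalars, and hence on the $E_\infty$-ring
$\bS_p[BM]$. The next result is a coherent form of the rule
$\psi^\gamma[L]=[L]^\gamma$.

\begin{prop}\label{prop:units}
For abelian groups $M$, the composite
\[
\bS_p[BM]\longrightarrow K(\bS[M])\pc\xrightarrow{\ \tr\ }TC(\bS[M];\Z_p)
\]
refines to a $U$-equivariant map of $E_\infty$-rings, naturally in $M$.
\end{prop}

\begin{proof}
The functor $\bS_p[B(-)]$, from simplicial abelian groups to $p$-complete
$E_\infty$-rings, preserves sifted colimits. So it is left Kan extended from
finitely generated free abelian groups, and we may assume that $M$ is such a
group.

We first describe the composite. The localized cyclic nerve $\hat N$ is a
product-preserving functor from groupoids to $\cY$, and it inverts
equivalences. By functoriality it gives maps
\[
\mathcal G=\Map(*,\mathcal G)\to\Map_{\cY}(*,\hat N\mathcal G)\to
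\Omega^\infty TC(\bS[\mathcal G];\Z_p).
\]
This is a lax monoidal transformation of functors of the groupoid $\mathcal G$.
So is $\mathcal G\to\Omega^\infty K(\bS[\mathcal G])\to
\Omega^\infty TC(\bS[\mathcal G];\Z_p)$, and the two agree by the multiplicative
Yoneda lemma. Taking $\mathcal G=BM$, we see that our composite is adjoint to
$\bS_p[c]$, where
\[
c:((BM)\pc)^\triv\longrightarrow Z(M)\simeq M\times(BM)\pc
\]
is the inclusion of the constant loops, a map in $\CAlg(\cY)$. The scalar action
makes the source of $c$ an object of $\CAlg(\cY)^{hU}$. By Lemma
\ref{lem:monoid}, it suffices to refine $c$ to a natural map in
$\CAlg(\cY)^{hU}$.

The map $c$ is an equivalence onto the identity component $Z(M)_0$, which
inherits the fixed point structure of $Z(M)$. Let $\cY_1\subset\CAlg(\cY)$ be
the full subcategory of objects whose underlying space is a connected $1$-type.
For $Y,Y'\in\cY_1$, the space of $E_\infty$-maps $Y\to Y'$ is the discrete set
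$\operatorname{Hom}(\pi_1Y,\pi_1Y')$. As $\bT$ is connected, the same is true of
the space of $\bT$-equivariant $E_\infty$-maps $Y\to Y'$. It is also true of the
space of such maps $p^*Y\to Y'$, or equivalently $Y\to Y'^{hC_p}$. Hence $\cY_1$
is an ordinary category and $\pi_1$ is faithful on it.

So we only have to check that $\pi_1(c)$ commutes with each $\gamma\in U$. Now
$\pi_1Z(M)_0=M\otimes\pi_1\bT_p$, and $\Psi^\gamma$ is induced by
$\gamma:\bT_p\to\bT_p$. Thus $\gamma$ acts on both sides as the scalar $\gamma$.
\end{proof}

\section{$p$-adic operations on $K$-theory}\label{sec:padicK}

Consider Zariski sheaves of spectra on smooth $\Z$-schemes, and let $\Pic$ be
the Picard stack. Put $\beta=1-[\mathcal O(-1)]$. An $\bS[\Pic]$-module $F$
{\it satisfies the projective bundle formula} if
\[
\sum\beta^i:\bigoplus\nolimits_{i=0}^nF(X)\longrightarrow F(\bP^n_X)
\]
is an equivalence for all $X$ and $n$. Annala and Iwasa \cite[Thm.~0.1.1]{AI}
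proved that the $E_\infty$-map $\bS[\Pic]\to K$ exhibits $K$ as the localization
of $\bS[\Pic]$ with respect to such modules. This localization is monoidal,
since the local objects are closed under internal Homs.

Let $\cP$ be the $p$-completion of $\bS[\Pic]$. Call a $p$-complete commutative
$\cP$-algebra {\it good} if it satisfies the projective bundle formula. By the
theorem just quoted, $K\pc$ is the initial good algebra. Since $\cP$ is the
$p$-complete sheaf associated with $A\mapsto\bS_p[BA^\times]$, the group $U$
acts on $\cP$, and hence on the $\infty$-category of $\cP$-algebras.

\begin{lem}\label{lem:good}
The action of $U$ preserves good algebras.
\end{lem}

\begin{proof}
Every good algebra is a $K\pc$-algebra. So it suffices to show that the powers
of the image of $\gamma(\beta)$ form a $\Z_p$-basis of
$\pi_0K(\bP^n_\Z)\pc=\Z_p[\beta]/(\beta^{n+1})$.

Let $\widehat\Pic$ be the sheaf associated with $A\mapsto(BA^\times)\pc$. The map
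$\widehat\Pic\to\Omega^\infty\cP$ is multiplicative and $U$-equivariant, and
$\pi_0\widehat\Pic(\bP^n)$ is a $\Z_p$-module. The multiples of
$\mathcal O(-1)$ therefore define a homomorphism
$\Z_p\to(\Z_p[\beta]/(\beta^{n+1}))^\times$ which sends $1$ to $1-\beta$. Any
homomorphism from $\Z_p$ to a profinite group is continuous. So the image of
$\gamma(\beta)$ is $1-(1-\beta)^\gamma\equiv\gamma\beta\pmod{\beta^2}$, and its
powers form a basis because $\gamma$ is a unit.
\end{proof}

\begin{thm}\label{thm:smooth}
On smooth $\Z$-schemes, there is a unique action of $U$ on the sheaf of
$E_\infty$-rings $K\pc$ that makes $\cP\to K\pc$ equivariant. For this action,
$\tr:K\pc\to TC(-;\Z_p)$ refines to an equivariant $E_\infty$-map.
\end{thm}

\begin{proof}
By Lemma \ref{lem:good}, $U$ acts on the $\infty$-category $\mathcal A$ of good
algebras. The objects of $\mathcal A^{hU}$ are the $U$-equivariant
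$\cP$-algebras which are good. The initial object $K\pc$ of $\mathcal A$ lifts
uniquely to $\mathcal A^{hU}$, and the lift is initial.

The trace makes $TC(-;\Z_p)$ a $\cP$-algebra, which is good because $TC$ is
localizing. On a ring $A$ the structure map is the composite
\[
\bS_p[BA^\times]\to TC(\bS[A^\times];\Z_p)\to TC(A;\Z_p).
\]
It is equivariant by Proposition \ref{prop:units}. So $TC(-;\Z_p)$ is an object
of $\mathcal A^{hU}$, and it receives an equivariant map from $K\pc$. The
underlying map is $\tr$, since $K\pc$ is initial in $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-padic}]
On commutative rings, $K^\cn$ is left Kan extended from smooth $\Z$-algebras
\cite[App.~A]{EHKSY}, where it agrees with $K$. The colimits involved are
sifted. So $(K^\cn)\pc$ is also left Kan extended as a functor to $p$-complete
$E_\infty$-rings. Hence the action and the equivariant trace of Theorem
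\ref{thm:smooth} extend to all commutative rings.

For a connective $E_\infty$-ring $R$, the theorem of Dundas, Goodwillie and
McCarthy \cite[7.0.0.2]{DGM} gives a natural equivalence of $E_\infty$-rings
\begin{equation}\label{eq:DGM}
K^\cn(R)\pc\simeq K^\cn(\pi_0R)\pc\times_{TC(\pi_0R;\Z_p)}TC(R;\Z_p),
\end{equation}
under which $\tr$ is the second projection. Both maps to $TC(\pi_0R;\Z_p)$ are
equivariant, naturally in $R$. This proves (1).

The assertion about $TC$ in (2) was noted after \ref{def:UTC}. For $K$-theory,
apply Lemma \ref{lem:split} to $F=K\pc$. Let $b$ be the canonical map, and let
$a$ be the same map with the action of $k$ on $(K^\cn)\pc$ inserted. We have
$a[L]=b[L^{\otimes k}]$ because $\cP\to K\pc$ is equivariant. So $k$ sends $[V]$
to $\psi^k[V]$ in $\pi_0K\pc(BGL_N)$. The presheaf $A\mapsto BGL_N(A)$ is the
realization of a simplicial smooth affine scheme, so this is also an identity
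between maps from that presheaf to $\Omega^\infty(K^\cn)\pc$. This is the
asserted agreement on $BGL_N(R)^+$. The agreement on $K_0(R)$ follows from the
last part of \ref{lem:split}, since $\pi_0K^\cn(R)\pc$ injects into
$\pi_0K(R)\pc$.

Part (3) is Proposition \ref{prop:cont} below.
\end{proof}

The second part of the following corollary is the $p$-adic analogue of
Cathelineau's theorem, as stated in \cite[A.1]{CHW}.

\begin{cor}
For connective $E_\infty$-rings $R$, the map $\tr:K^\cn(R)\pc\to TC(R;\Z_p)$ is
naturally a direct sum of $p-1$ maps, indexed by the characters of
$\mu_{p-1}\subset\Z_p^\times$. For a nilpotent ideal $I$ in any commutative ring
$A$, McCarthy's equivalence $K(A,I)\pc\simeq TC(A,I;\Z_p)$ is
$\Z_p^\times$-equivariant.
\end{cor}

\begin{proof}
The idempotents of $\Z_p[\mu_{p-1}]$ split every $p$-complete spectrum with a
$\mu_{p-1}$-action. For the second part, pass to fibers in \ref{main-padic}(1).
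\end{proof}

For $R=\bS$ and $p$ odd, a splitting into $p-1$ summands was found by
computation in \cite{BM19}, where it is the motivation for the conjecture.

\appendix
\section{Continuity}\label{app:cont}

Call a $U$-module {\it smooth} if every element has an open stabilizer. Call a
spectrum $E$ with a $U$-action {\it smooth} if the groups $\pi_n(E/p)$ are
smooth. Finite modules are smooth, since subgroups of finite index in $U$ are
open.

\begin{lem}\label{lem:smooth}
Smooth spectra are closed under colimits and finite limits. If $E$ is smooth and
$x\in\pi_nE$, then $\gamma\mapsto\gamma x$ is $p$-adically continuous.
\end{lem}

\begin{proof}
Smooth modules are closed under sums and subquotients. We claim that a module
$M$ killed by a power of $p$ is smooth if a submodule $M'$ and the quotient
$M/M'$ are smooth. Let $x\in M$. Choose an open subgroup $U'\cong\Z_p$ that
fixes $x$ modulo $M'$, with topological generator $g$. Put
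$e(\gamma)=\gamma x-x\in M'$ for $\gamma\in U'$, and let $U''\subseteq U'$ be the
stabilizer of $e(g)$. For $\gamma\in U''$ we have
$(g-1)e(\gamma)=(\gamma-1)e(g)=0$. Stabilizers in $M'$ are closed, so
$e(\gamma)$ is fixed by $U'$. Hence $e$ is a homomorphism on $U''$, and it
vanishes on the open subgroup of $p^r$th powers for large $r$.

The claim gives the first assertion. It also shows that $\pi_n(E/p^r)$ is
smooth for all $r$, and this group contains $\pi_n(E)/p^r$.
\end{proof}

\begin{prop}\label{prop:cont}
For every connective $E_\infty$-ring $R$, the spectra $TC(R;\Z_p)$ and
$K^\cn(R)\pc$ are smooth.
\end{prop}

\begin{proof}
The functor $TC/p$ preserves sifted colimits of connective ring spectra
\cite[Cor.~2.15]{CMM}. So for $TC$ we may assume that $R=\bS[M]$, where $M$ is
the free $E_\infty$-monoid on a finite set. Put $X=\bS_p[Z(M)]$, as in Lemma
\ref{lem:monoid}. Its Frobenius factors through a map
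$\tilde\varphi:X\to X^{hC_p}$, compatibly with the fixed point structure. So
$\varphi-\can=\can\circ(\tilde\varphi^{h\bT}-1)$, and there is an equivariant
fiber sequence
\[
\fib(\tilde\varphi^{h\bT}-1)\to TC(R;\Z_p)\to
\fib\bigl(\can:X^{h\bT}\to(X^{tC_p})^{h\bT}\bigr).
\]
By \cite[IV.3.4]{NS} and its proof, the equivariant map $X^{h\bT}\to X$
identifies the first term with $\fib(\tilde\varphi-1:X\to X)$, and the third term
is $(\Sigma X_{h\bT})\pc$. The path components of $Z(M)$ are preserved by $U$.
They are localizations of finite products of spaces $(\bT^n)_{h\Sigma_n}$, which
have finite type. Thus $X/p$ and the third term modulo $p$ are equivariant
direct sums of spectra with finite homotopy groups. By Lemma \ref{lem:smooth},
$TC(R;\Z_p)$ is smooth.

For $K$-theory, \eqref{eq:DGM} and left Kan extension reduce us to a smooth
$\Z$-algebra $A$. Let $A_U$ be the ring of locally constant functions $U\to A$,
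and put $F(A)=K(A_U)\pc$. This defines a sheaf, and $\pi_n(F(X)/p)$ is the group
of locally constant functions $U\to\pi_n(K(X)/p)$.

The derived $p$-completion of $A_U^\times$ is a module over the ring of
continuous functions $U\to\Z_p$. Multiplying the constants by the inclusion
$U\subset\Z_p$ gives a natural map $(BA^\times)\pc\to(BA_U^\times)\pc$. This
yields a map $\cP\to F$ whose evaluation at $\gamma\in U$ is
$\cP\xrightarrow{\gamma}\cP\to K\pc$. The projective bundle formula can be
checked modulo $p$ and at each point of $U$, so $F$ is good by Lemma
\ref{lem:good}.

We obtain a map of $\cP$-algebras $K\pc\to F$. By initiality, its evaluation at
$\gamma$ is the action of $\gamma$. So for $x\in\pi_n(K(A)/p)$ the function
$\gamma\mapsto\gamma x$ is the image of $x$ in $\pi_n(F(A)/p)$, and it is locally
constant.
\end{proof}

\begin{rem}
When $\pi_n$ is a finitely generated $\Z_p$-module, \ref{prop:cont} says that
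$U\to\End(\pi_n)$ is $p$-adically continuous. In general the pointwise statement
is the best possible. Let $A$ be the tensor product of the coordinate rings of
Jouanolou torsors over all the $\bP^n_\Z$. Then $K_0(A)/p$ has every
$\F_p[\beta]/(\beta^{n+1})$ as an equivariant retract, so no $\gamma\ne1$ acts
trivially on it.
\end{rem}

\end{document}
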